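\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{restated}{Theorem 1}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\defparproblem}[4]{\medskip\noindent\fbox{\begin{minipage}{.95\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Parameter:} #3\\ \textbf{Task:} #4
\end{minipage}}\medskip}

\title{Modulator Oblivion When the Modulator Cannot Be Found}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\sc Maximum Weight Independent Set} is polynomial time solvable on graphs with no long hole, that is, no induced cycle of length at least five. These include the chordal, weakly chordal and cocomparability graphs. We study graphs that are $k$ vertex deletions away from this class, when the deletion set is not part of the input.

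Unlike for chordal graphs, the deletion set cannot be computed first. Unless $\mathsf{FPT}=\mathsf{W[1]}$, no fixed-parameter algorithm finds even one of size $g(k)$, for any computable function $g$.

We show that {\sc Maximum Weight Independent Set} is nevertheless fixed-parameter tractable in $k$. Parameterized by the distance to weakly chordal graphs, so are {\sc Feedback Vertex Set} and all problems that ask for a largest induced subgraph of bounded treewidth with a CMSO property. Both results follow from one deterministic construction. It lists few induced subgraphs, each with an explicit small deletion set, such that every induced subgraph of bounded clique number lies in one of them.

Fellows, Jansen and Rosamond asked whether {\sc Independent Set} has such an algorithm for the distance to perfect graphs. Our result answers this for the perfect graphs without long holes, for which finding the deletion set is already $\mathsf{W[2]}$-hard. The question for all perfect graphs remains open.
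\end{abstract}

\section{Introduction and Motivation}

A problem that is easy on a graph class often stays easy on graphs that are close to the class. Closeness is usually measured by the size $k$ of a \emph{modulator}, a set of vertices whose deletion leaves a graph in the class. For {\sc Independent Set} and a hereditary class, a modulator is simple to use: try each of its $2^k$ subsets and solve the rest in polynomial time. The difficulty is that someone has to supply the modulator.

For perfect graphs and for weakly chordal graphs, finding a modulator of size $k$ is $\mathsf{W[2]}$-hard~\cite{HHJKV}. Fellows, Jansen and Rosamond~\cite{FJR} asked whether {\sc Independent Set} is still fixed-parameter tractable (FPT) when we are only promised that $k$ deletions make the graph perfect. Jacob, Panolan, Raman and Sahlot~\cite{JPRS} called this setting \emph{modulator oblivion}. They gave $2^{\OO(k)}n^{\OO(1)}$ time algorithms for the distance to chordal graphs. They left open the perfect case, and suggested extending their approach to the optimization problems of Liedloff, Montealegre and Todinca~\cite{LMT}.

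A chordal modulator can be found in FPT time~\cite{CM}, so in~\cite{JPRS} oblivion improves the running time of an algorithm that already exists. The point of the question in~\cite{FJR} is whether a problem can be FPT when finding the modulator is not. We show that it can, for a class in which the modulator cannot even be approximated.

\smallskip\noindent\textbf{Our Results:}
A \emph{long hole} is an induced cycle with at least five vertices. A \emph{long hole deletion set} (LHD) is a set of vertices that meets all long holes. Our first problem is the following.

\defparproblem{Weighted Independent Set by LHD}{A graph $G$ with nonnegative vertex weights, and $k\in\mathbb N$.}{$k$.}{Find a maximum weight independent set of $G$, or report that $G$ has no LHD of size at most $k$.}

We solve it deterministically in time $2^{2^{\OO(k)}}n^{\OO(1)}$ (Theorem~\ref{thm:mwis}). This covers the distance to every class without long holes, such as the weakly chordal, chordal bipartite, permutation and cocomparability graphs. For the distance to weakly chordal graphs we know of no earlier bound better than $n^{k+\OO(1)}$, which comes from trying all modulators.

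The second problem is that of~\cite{LMT}, with the modulator removed from the input. Fix a graph class $\mathcal H$, an integer $t$ and a property $\mathcal P$ expressible in counting monadic second order logic (CMSO).

\defparproblem{$(t,\mathcal P)$-Induced Subgraph by distance to $\mathcal H$}{A graph $G$ and $k\in\mathbb N$.}{$k$.}{Find $U\subseteq F\subseteq V(G)$ with $|U|$ maximum such that $G[F]$ has treewidth at most $t$ and $\mathcal P(G[F],U)$ holds (or say that there are no such sets), or report that $G$ has no modulator to $\mathcal H$ of size at most $k$.}

We show that it is FPT for every hereditary class $\mathcal H$ that has no long holes and polynomially many minimal separators (Theorem~\ref{thm:cmso}). The weakly chordal graphs are such a class, and {\sc Feedback Vertex Set} is such a problem.

Finally, we show that these algorithms cannot be replaced by an approximation of the modulator with any ratio depending on $k$, unless $\mathsf{FPT}=\mathsf{W[1]}$ (Theorem~\ref{thm:hard}).

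We do not settle the question of~\cite{FJR} for all perfect graphs. Also, our dependence on $k$ is double exponential, so for chordal graphs the algorithms of~\cite{JPRS} are faster.

\smallskip\noindent\textbf{Related Work:}
Abrishami, Chudnovsky, Pilipczuk, Rz\k{a}\.zewski and Seymour~\cite{ACPRS} solved {\sc Maximum Weight Independent Set} in polynomial time on graphs without long holes. Fomin, Todinca and Villanger~\cite{FTV} solved our second problem for $k=0$ on graphs with polynomially many minimal separators, and Liedloff et al.~\cite{LMT} extended this to a \emph{given} modulator. We use \cite{ACPRS} and \cite{LMT} as black boxes.

Jacob et al.~\cite{JPRS} work with tree decompositions in which each bag consists of four cliques and $\OO(k)$ further vertices. Dallard et al.~\cite{DFGKM} compute, more generally, decompositions whose bags have small independence number. Such decompositions do not exist in our setting, already for the weakly chordal graph $K_{n,n}$. Bonnet et al.~\cite{BCMPR} recently gave a quasi-polynomial time approximation scheme for graphs with few pairwise nonadjacent long holes. That class is larger than ours, but the algorithm is neither exact nor FPT.

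\smallskip\noindent\textbf{Our Techniques:}
We give up on finding a modulator of the whole graph. Instead we discard vertices that the solution does not use, until the rest has a modulator that we can find. We do not know the solution, so the outcome is a list of possibilities.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an $n$-vertex graph $G$ and integers $k,c\ge1$, either concludes that $G$ has no LHD of size at most $k$ or outputs a list of pairs $(W,Z)$ with $Z\subseteq W\subseteq V(G)$ such that the following hold, where $\kappa=(c\,2^k)^{\OO(1)}$.
\begin{enumerate}
\item For each pair, $Z$ is an LHD of $G[W]$ and $|Z|\le\kappa$.
\item Every $F\subseteq V(G)$ with $\omega(G[F])\le c$ is contained in $W$ for some pair.
\end{enumerate}
The list has $2^{\kappa}n^{o(1)}$ pairs, and the running time is $2^{\kappa}n^{\OO(1)}$.
\end{theorem}

The proof starts from a fractional LHD and removes the holes of nearly minimum weight, which we call \emph{tight}, in phases. It rests on two facts about tight holes that run alongside each other, which we call \emph{parallel}.

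First, the unknown modulator contains a set that meets all holes parallel to a given one, and this set lies in a short list that we can compute. Greedy covering then gives a set $Y$ of size $\kappa\log n$ that meets all tight holes. This is still too large, since trying all subsets of $Y$ costs more than $n^k$.

Second, among the tight holes that pass through a vertex $u$ and a neighbour of $u$ in the solution $F$, only boundedly many are pairwise nonparallel. So about $\log|Y|$ sets from our list meet all tight holes that use an edge between $Y$ and $F$. Every other tight hole can be destroyed by discarding a neighbour of $Y$ on it, since that neighbour is not in $F$. Repeating this step shrinks $Y$ to a size that depends only on $k$ and $c$.

Several ingredients are borrowed. Rounding a fractional hole transversal is used for chordal deletion in~\cite{JP}. Major vertices of a shortest hole come from~\cite{CCLSV}, and Lemma~\ref{lem:arc} is a weighted form of facts about a shortest long hole that appear in~\cite{BCMPR}. The counting of tuples in Lemma~\ref{lem:parallel} follows the proofs of weak $\eps$-net theorems~\cite{ABFK}. The clique argument in Lemma~\ref{lem:cand} is from~\cite{ACPRS}, and Lemma~\ref{lem:pool} uses multiplicative weights~\cite{AHK}.

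\smallskip\noindent\textbf{Organization of the paper:}
Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:apps} derives the algorithms and the lower bound.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $\omega(G)$ is the size of a largest clique of $G$. We identify paths, cycles and edges with their vertex sets. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. Two vertex sets \emph{touch} if they intersect or an edge joins them; the same word is used for single vertices. For a function $y$ on the vertices, $y(A)=\sum_{v\in A}y(v)$ is the \emph{weight} of $A$. We write $\log$ for the logarithm to base two.

A graph is \emph{weakly chordal} if neither it nor its complement has a long hole. The \emph{$p$-prism} consists of two disjoint cliques of size $p$ joined by a perfect matching. It has $2^p-2$ minimal separators, and the $3$-prism is the complement of the $6$-cycle.

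\begin{proposition}[\cite{ACPRS}]\label{prop:mwis}
A maximum weight independent set of a graph without long holes can be found in polynomial time.
\end{proposition}

\begin{proposition}[\cite{CPPT}]\label{prop:prism}
For $p\ge2$, an $n$-vertex graph with no long hole and no induced $p$-prism has at most $n^{p+2}$ minimal separators.
\end{proposition}

\begin{proposition}[\cite{LMT}]\label{prop:lmt}
Fix $t$, $d$ and a CMSO property $\mathcal P$. Given an $n$-vertex graph $G$ and a set $Z$ such that $G-Z$ has at most $|V(G-Z)|^d$ minimal separators, one can find in time $f(|Z|)\,n^{\OO(1)}$ sets $U\subseteq F\subseteq V(G)$ with $|U|$ maximum such that $G[F]$ has treewidth at most $t$ and $\mathcal P(G[F],U)$ holds, or decide that there are none.
\end{proposition}

\begin{proposition}[\cite{KLM}]\label{prop:klm}
Unless $\mathsf{FPT}=\mathsf{W[1]}$, there is no computable function $g$ and FPT algorithm that, given a set system with a hitting set of size $k$, finds a hitting set of size at most $g(k)$.
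\end{proposition}

Proposition~\ref{prop:klm} is stated in~\cite{KLM} for {\sc Dominating Set}, which is the special case of hitting all closed neighbourhoods.

For nonnegative weights, a minimum weight long hole through a given edge $v_2v_3$ can be found in polynomial time. For each induced path $v_1v_2v_3v_4$, delete all vertices other than $v_1,v_4$ that touch $v_2v_3$, and find a minimum weight induced path from $v_1$ to $v_4$. Hence the ellipsoid method~\cite{GLS} solves in polynomial time the linear program
\begin{equation}\label{eq:lp}
\min\ y(V(G))\quad\text{subject to}\quad y\ge0,\qquad y(C)\ge1\ \text{ for every long hole } C.
\end{equation}

The next lemma is our tool for finding long holes.

\begin{lemma}\label{lem:four}
Let $A,B,P,Q$ be connected sets such that $A$ does not touch $B$, $P$ does not touch $Q$, and each of $P,Q$ touches each of $A,B$. If no vertex of $P$ touches both $A$ and $B$, then $A\cup B\cup P\cup Q$ contains a long hole.
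\end{lemma}
\begin{proof}
Let $P'$ be a shortest path in $P$ from a vertex touching $A$ to a vertex touching $B$, and define $Q'$ in $Q$ likewise. On each of these induced paths, only the first vertex touches $A$ and only the last touches $B$. Neither path meets $A$: a vertex in $A$ would be the first one and would not touch $B$, so it would have a successor, and the successor would touch $A$. Similarly, neither path meets $B$.

Join the two first vertices by a shortest path with interior in $A$, and the two last vertices by a shortest path with interior in $B$. The four paths form an induced cycle. It has at least five vertices, because $P'$ has at least two.
\end{proof}

\section{Containers with a Known Modulator}\label{sec:main}

Throughout this section we use the constants
\[
\eps=\frac1{1000\,k\,3^k},\qquad \theta=40\eps,\qquad \rho=c\,(16k)^5 .
\]

\begin{definition}
A function $y\colon V(G)\to[0,\eps]$ is \emph{admissible} if $y(V(G))\le k$ and every long hole has weight at least $1$. A long hole is \emph{tight} if its weight is at most $1+\eps$.
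\end{definition}

Admissibility passes to induced subgraphs. In Lemmas~\ref{lem:arc}--\ref{lem:pool}, $G$ is a graph with an admissible function $y$ and at most $n$ vertices, where $n\ge4$.

An \emph{arc} of a hole $C$ is a subpath of $C$. For $p,q\in C$, let $d_C(p,q)$ be the minimum weight of an arc containing both. This function satisfies the triangle inequality, and $d_C(p,q)\le2\eps$ if $p$ touches $q$. A vertex is \emph{$C$-major} if it touches every edge of $C$. No vertex of a long hole $C$ is $C$-major.

We first show that only major vertices can provide shortcuts for a tight hole.

\begin{lemma}\label{lem:arc}
Let $C$ be a tight hole. Let $Q$ be a connected set that touches $C$, has no $C$-major vertex, and satisfies $y(Q)\le1/4$. Then $C$ has an arc $J$ with $y(J)\le y(Q)+3\eps$ such that $J$ contains all vertices of $C$ that touch $Q$, and $Q$ touches every edge of $J$.

In particular, a vertex that touches $p,q\in C$ with $d_C(p,q)>4\eps$ is $C$-major.
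\end{lemma}
\begin{proof}
Let $Q'$ be any connected set that touches $C$ but does not touch some edge $e$ of $C$. Let $I$ be the maximal arc that contains $e$ and does not touch $Q'$, and let $J=C\setminus I$. We claim that
\begin{equation}\label{eq:gap}
y(J)\le y(Q')+3\eps .
\end{equation}
This is clear if $|J|\le2$. Otherwise the ends $p,p'$ of $J$ are distinct and nonadjacent. Both touch $Q'$, and neither lies in $Q'$ because each has a neighbour in $I$. So $I$ and a shortest $p$--$p'$ path with interior in $Q'$ form a long hole. Thus $y(I)+2\eps+y(Q')\ge1$, and \eqref{eq:gap} follows from $y(C)\le1+\eps$.

Suppose that $Q$ touches every edge of $C$, and take a minimal connected subset of $Q$ that does so. It is not a single vertex, so it splits into two disjoint connected sets $Q_1,Q_2$, each of which fails to touch some edge. By \eqref{eq:gap}, the vertices of $C$ touching $Q_i$ lie in an arc of weight at most $y(Q_i)+3\eps$. These two arcs meet every edge of $C$, so they omit at most two vertices. Then $y(C)\le1/4+8\eps<1$, a contradiction.

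Hence \eqref{eq:gap} applies to $Q$ and gives an arc $J$. If an edge of $J$ did not touch $Q$, it would give a second arc $J'$ satisfying \eqref{eq:gap} with $J\cup J'=C$. Then $y(C)\le1/2+6\eps<1$, which is again impossible. The last assertion is the case $|Q|=1$.
\end{proof}

\begin{definition}
Two tight holes $C,C'$ are \emph{parallel} if each touches every edge of the other, no vertex of $C'$ is $C$-major, and no vertex of $C$ is $C'$-major.
\end{definition}

The next lemma is the only place where the clique number of the solution matters.

\begin{lemma}\label{lem:parallel}
Let $u$ be a vertex and let $F$ be a vertex set with $\omega(G[F])\le c$. Let $C_1,\dots,C_{\rho+1}$ be tight holes, each containing $u$ and a neighbour of $u$ in $F$. Then $C_i$ and $C_j$ are parallel for some $i\ne j$.
\end{lemma}
\begin{proof}
On each hole $C$ of the sequence, fix a neighbour $z\in F$ of $u$. For $v\in C$, let $\pi(v)$ be the weight of the arc that starts at $u$, runs in the direction of $z$, and ends at $v$. For $i=1,\dots,5$, let
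\[
W_i(C)=\{v\in C: |\pi(v)-i/6|\le1/30\}.
\]
Each of these sets has weight at least $1/15-2\eps\ge1/16$. Give a tuple $(v_1,\dots,v_5)$ of vertices the weight $\prod_i y(v_i)$. All tuples together weigh at most $k^5$, and each box $W_1(C)\times\dots\times W_5(C)$ weighs at least $16^{-5}$. Since $(\rho+1)16^{-5}>ck^5$, some tuple $(v_1,\dots,v_5)$ lies in the boxes of $c+1$ members of the sequence. Two of these, say $C$ and $C'$, have chosen neighbours $z$ and $z'$ that are equal or nonadjacent. We show that $C$ and $C'$ are parallel.

The vertices $u,v_1,\dots,v_5$ appear on both holes in this cyclic order. On either hole, the arc between two consecutive ones has weight between $1/10$ and $1/4$. So any two of them are at distance at least $1/10$ in both $d_C$ and $d_{C'}$.

Suppose that some $p\in C'$ is $C$-major. Choose $i$ with $d_{C'}(p,v_i)\ge1/20$, and let $q$ be a neighbour of $v_i$ on $C$. As $p$ does not touch $v_i$, it is adjacent to $q$. So $q$ touches $p$ and $v_i$, and $q$ is $C'$-major by Lemma~\ref{lem:arc}.

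Choose $j\ne i$, and let $r$ be a neighbour of $v_j$ on $C'$. The vertex $q$ touches neither $v_j$ nor $u$, so it is adjacent to $r$ and to $z'$. Now $r$ touches $q$ and $v_j$, and $d_C(q,v_j)\ge1/10-2\eps$. Hence $r$ is $C$-major. As $r$ does not touch $u$, it is adjacent to $z$.

The vertex $q$ is far from $u$ and $z$ on $C$, and so touches neither. Likewise $r$ touches neither $u$ nor $z'$. In particular $z\ne z'$, so $z$ and $z'$ are nonadjacent. Therefore $u\,z\,r\,q\,z'$ is a long hole of weight at most $5\eps<1$, a contradiction. So no vertex of $C'$ is $C$-major.

Finally, let $Q$ be the arc of $C'$ between two consecutive vertices of $u,v_1,\dots,v_5$. Lemma~\ref{lem:arc} gives an arc $J$ of $C$ of weight at most $1/4+3\eps$ that contains these two vertices. It must contain the lighter arc of $C$ between them, so $Q$ touches every edge of that arc. Hence $C'$ touches every edge of $C$. The other two conditions follow by symmetry.
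\end{proof}

Next we describe sets that meet all holes parallel to a given one.

\begin{definition}
A \emph{gate} of a tight hole $C$ is a pair $(L,R)$ of edges of $C$ that lie in a common arc of weight at most $30\eps$. A \emph{crossing} of this gate is a connected set that touches $L$ and $R$ and has no $C$-major vertex. A set $S$ \emph{blocks} $C$ if, for some gate of $C$, it meets every crossing of weight at most $\theta$.
\end{definition}

Whether $S$ blocks $C$ can be tested in polynomial time, with one shortest path computation for each gate.

\begin{lemma}\label{lem:block}
If $S$ blocks $C$, then $S$ meets every tight hole parallel to $C$.
\end{lemma}
\begin{proof}
Let $(L,R)$ be the gate, let $I$ be an arc of weight at most $30\eps$ containing it, and let $C'$ be parallel to $C$. There are $p,q\in C'$ that touch $L$ and $R$, respectively. The set $I\cup\{p,q\}$ is connected, has weight at most $32\eps$, and has no $C'$-major vertex. By Lemma~\ref{lem:arc} applied to $C'$, the vertices $p,q$ lie in an arc of $C'$ of weight at most $35\eps\le\theta$. This arc has no $C$-major vertex. So it is a crossing, and $S$ meets it.
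\end{proof}

\begin{lemma}\label{lem:gate}
Let $X$ be an LHD of $G$. Every tight hole $C$ has a gate $(L,R)$ such that $L$ does not touch $R$ and $X$ meets every crossing of weight at most $1/20$.
\end{lemma}
\begin{proof}
Greedily partition $C$ into consecutive arcs $I_1,\dots,I_m$ with $6\eps<y(I_i)\le13\eps$, and let $e_i$ be the first edge of $I_i$. Indices are taken modulo $m$. Distinct edges $e_i$ do not touch. Every arc containing an end of $e_i$ and an end of $e_{i+1}$ has weight more than $5\eps$. So by Lemma~\ref{lem:arc}, only $C$-major vertices touch both $e_i$ and $e_{i+1}$. Each pair $(e_i,e_{i+2})$ is a gate.

Suppose that each gate $(e_i,e_{i+2})$ has a crossing $Q_i$ of weight at most $1/20$ that avoids $X$. The arc given by Lemma~\ref{lem:arc} for $Q_i$ contains an end of $e_i$ and an end of $e_{i+2}$. It is too light to go the long way round, so it contains $e_{i+1}$. Thus $Q_i$ touches $e_{i+1}$ as well. It follows that $Q_i$ touches $Q_{i+1}$. Otherwise Lemma~\ref{lem:four}, applied to $e_{i+1},e_{i+2},Q_i,Q_{i+1}$, would give a long hole of weight at most $1/10+4\eps$.

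Split $I_1,\dots,I_m$ into six consecutive groups, each of total weight at least $1/7$. Let $B_j$ be the union of the sets $Q_i$ with $I_i$ in the $j$-th group. Each $B_j$ is connected, and cyclically consecutive sets $B_j$ touch.

No other two of them touch. Indeed, suppose that $Q_i$ touches $Q_{i'}$. By Lemma~\ref{lem:arc} for $Q_i\cup Q_{i'}$, some arc of weight at most $1/10+3\eps<1/7$ contains an end of $e_i$ and an end of $e_{i'}$. This arc contains no whole group, so the groups of $I_i$ and $I_{i'}$ are equal or consecutive.

Now Lemma~\ref{lem:four}, applied to $B_1$, $B_4$, $B_2\cup B_3$ and $B_5\cup B_6$, gives a long hole in $G-X$. This is a contradiction.
\end{proof}

So $X$ blocks every tight hole. We now show that a subset of $X$ that does so can be found in a short list, without knowing $X$.

\begin{lemma}\label{lem:cand}
Given a tight hole $C$, one can compute in time $3^kn^{\OO(1)}$ a family $\mathcal S(C)$ of sets of size at most $k$ with the following property. Every LHD $X$ with $|X|\le k$ has a subset that belongs to $\mathcal S(C)$ and blocks $C$.
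\end{lemma}
\begin{proof}
For a gate $(L,R)$, build a graph $H$ from $G$ as follows. Delete the $C$-major vertices and add two vertices $\ell,r$ of weight zero. Make $\ell$ adjacent to the vertices that touch $L$, and $r$ adjacent to those that touch $R$. The interior of an $\ell$--$r$ path is a crossing, and every crossing contains such an interior.

Call a path \emph{short} if it has at most three inner vertices. For every gate and all distinct $a,b\in V(H)$, consider the inclusion-minimal sets $S\subseteq V(H)\setminus\{a,b\}$ that meet all short $a$--$b$ paths of $H$. Put into $\mathcal S(C)$ those that have size at most $k$ and avoid $\ell$ and $r$. They are found by a search tree with at most $3^k$ leaves, which branches on the inner vertices of a short path that is not yet met.

Fix $X$, take the gate from Lemma~\ref{lem:gate}, and let $H$ be its graph. Put $\theta_j=3^j\theta$, so that $\theta_k=1/(25k)<1/20$. Let $S_k=X$. For $j=k-1,\dots,0$, let $S_j$ be a minimal subset of $S_{j+1}$ that meets all $\ell$--$r$ paths of weight at most $\theta_j$. The arc containing the gate is a crossing of weight at most $\theta$, so $S_0\ne\emptyset$. Hence $1\le|S_0|\le\dots\le|S_k|\le k$, and $S_j=S_{j+1}$ for some $j<k$. Call this set $S$. It blocks $C$, and we show that $S\in\mathcal S(C)$.

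By minimality, each $s\in S$ lies on an $\ell$--$r$ path $P_s$ of weight at most $\theta_j$ that meets $S$ only in $s$. Let $A$ be the union over all $s$ of the part of $P_s$ before $s$, and let $B$ be the union of the parts after $s$. The sets $A$ and $B$ are connected and avoid $S$, and every vertex of $S$ has a neighbour in each of them. Moreover,
\begin{equation}\label{eq:short}
\text{every short path of $H$ from $A$ to $B$ meets $S$.}
\end{equation}
Indeed, such a path and parts of two paths $P_s,P_{s'}$ contain an $\ell$--$r$ path of weight at most $2\theta_j+3\eps\le\theta_{j+1}$. That path meets $S=S_{j+1}$, and it can do so only outside $A\cup B$. The argument includes paths with one or two vertices, so $A$ does not touch $B$.

We claim that $H[A\cup S\cup B]$ has no long hole. Such a hole $K$ would have weight at most $k\theta_j\le1/25$. Suppose that $\ell\in K$, with neighbours $p,p'$ on $K$. No vertex of $K\setminus\{\ell,p,p'\}$ touches $L$; for $r$ this holds because $L$ does not touch $R$. In particular $p,p'\notin L$. So we may replace $\ell$ by the interior of a shortest $p$--$p'$ path through $L$, and we still have a long hole of $H$. Do the same for $r$. The result is a long hole of $G$ of weight at most $1/25+4\eps<1$, which proves the claim.

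Let $A'$ be a minimal connected subset of $A$ in which every vertex of $S$ has a neighbour. We show that $A'$ is a clique. Otherwise, let $a_1,a_2$ be at maximum distance in $H[A']$. They are nonadjacent, and both sets $A'\setminus\{a_i\}$ are connected. So there are $s_1,s_2\in S$ such that $a_i$ is the only neighbour of $s_i$ in $A'$. A shortest $a_1$--$a_2$ path in $A'$ and a shortest $s_1$--$s_2$ path with interior in $B$ (possibly a single edge) then form a long hole, contrary to the claim. In the same way, $B$ contains a clique $B'$ in which every vertex of $S$ has a neighbour.

Pick $a\in A'$ and $b\in B'$. By \eqref{eq:short}, $S$ meets all short $a$--$b$ paths. Each $s\in S$ lies on a short $a$--$b$ path inside $A'\cup\{s\}\cup B'$. So $S$ is minimal with this property, and $S\in\mathcal S(C)$.
\end{proof}

Since $X$ has only $2^k$ subsets, a few candidates block many holes at once. Put $T=2^{k+3}\lceil\log n\rceil$.

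\begin{lemma}\label{lem:pool}
Given at most $n^2$ tight holes, in time $2^{\OO(k)}n^{\OO(1)}$ one can either conclude that $G$ has no LHD of size at most $k$, or compute a list of at most $T$ sets of size at most $k$ with the following property. For any $m\ge1$ of the given holes, there are at most $1+2^{k+2}\ln m$ sets in the list such that each of these holes is blocked by one of them.
\end{lemma}
\begin{proof}
Give each hole the score $1$ and repeat the following step $T$ times. Among all sets in the families $\mathcal S(C)$, choose one for which the blocked holes have maximum total score. Append it to the list and halve the scores of the holes it blocks.

If $G$ has an LHD $X$ with $|X|\le k$, then by Lemma~\ref{lem:cand} some candidate contained in $X$ blocks at least a $2^{-k}$ fraction of the total score. So if the chosen set blocks less, we stop and report that there is no such $X$.

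Otherwise the final total score is at most
\[
n^2(1-2^{-k-1})^T\le n^2e^{-4\lceil\log n\rceil}\le2^{-2\lceil\log n\rceil}.
\]
Hence each hole is blocked by at least $2\lceil\log n\rceil=2^{-k-2}T$ entries of the list. By averaging, for every subfamily of the holes some entry blocks at least a $2^{-k-2}$ fraction of it. After $s$ greedy choices at most $m\,e^{-s/2^{k+2}}$ of the $m$ holes are unblocked, and this is less than $1$ for $s=1+\lfloor2^{k+2}\ln m\rfloor$.
\end{proof}

We can now prove the main theorem, which we state again.

\begin{restated}
There is a deterministic algorithm that, given an $n$-vertex graph $G$ and integers $k,c\ge1$, either concludes that $G$ has no LHD of size at most $k$ or outputs a list of pairs $(W,Z)$ with $Z\subseteq W\subseteq V(G)$ such that the following hold, where $\kappa=(c\,2^k)^{\OO(1)}$.
\begin{enumerate}
\item For each pair, $Z$ is an LHD of $G[W]$ and $|Z|\le\kappa$.
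\item Every $F\subseteq V(G)$ with $\omega(G[F])\le c$ is contained in $W$ for some pair.
\end{enumerate}
The list has $2^{\kappa}n^{o(1)}$ pairs, and the running time is $2^{\kappa}n^{\OO(1)}$.
\end{restated}
\begin{proof}
We may assume $n\ge4$. We use two procedures, $\mathsf{Cover}$ and $\mathsf{Compress}$, which work on an induced subgraph $G'$ of $G$ with an admissible function $y$. If any call to Lemma~\ref{lem:pool} reports that its graph has no LHD of size at most $k$, then $G$ has none either, and the whole algorithm stops. Assume from now on that this does not happen.

Both procedures start with $Y'=\emptyset$ and perform $\rho$ \emph{rounds} of the following form.
\begin{enumerate}
\item[(a)] For each edge $e$ that lies on a tight hole of $G'-Y'$, choose one such hole $C_e$.
\item[(b)] Apply Lemma~\ref{lem:pool} to these holes in the graph $G'-Y'$.
\item[(c)] Add some sets of the resulting list to $Y'$.
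\end{enumerate}
If a set added in (c) blocks $C_e$, then by Lemma~\ref{lem:block} no tight hole that survives this round is parallel to $C_e$.

\medskip\noindent\textbf{Implementation of $\mathsf{Cover}(G')$:}
In step (c) add the whole list, and at the end return $Y'$. Then $|Y'|\le\rho kT$.

The set $Y'$ meets all tight holes of $G'$. Suppose that a tight hole $C$ avoids $Y'$, and let $e=uz$ be an edge of $C$. In every round a hole $C_e$ was chosen and blocked. These $\rho$ holes, followed by $C$, form a sequence in which no hole is parallel to an earlier one. This contradicts Lemma~\ref{lem:parallel} with $F=\{z\}$.

\medskip\noindent\textbf{Implementation of $\mathsf{Compress}(G',Y)$:}
Here $Y$ is a nonempty set that meets all tight holes of $G'$. In step (c), branch over all ways of adding at most $s=1+\lfloor2^{k+2}\ln|Y|\rfloor$ sets of the list. After the last round, each branch returns $(D,Y')$, where
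\[
D=\{z:\ \text{for some $u\in Y$, $uz$ is an edge of a tight hole of $G'-Y'$}\}.
\]
This procedure has three properties.

First, $Y'$ meets all tight holes of $G'-D$. Indeed, a tight hole of $G'-Y'$ contains a vertex of $Y$, and the neighbours of that vertex on the hole belong to $D$.

Second, $|Y'|\le\rho ks\le2^{k+3}\rho k\sqrt{|Y|}$. So $|Y'|\le|Y|/2$ whenever $|Y|\ge M$, where $M=(2^{k+4}\rho k)^2$.

Third, for every $F\subseteq V(G')$ with $\omega(G'[F])\le c$, some branch has $D\cap F=\emptyset$. To see this, call $u\in Y$ \emph{active} in a round if step (a) chooses a hole $C_{uz}$ for some $z\in F$. Select one such hole for each active vertex. At most $|Y|$ holes are selected, so by Lemma~\ref{lem:pool} some choice in step (c) blocks all of them. Follow such a choice in every round.

Suppose that in this branch some $z\in F$ belongs to $D$, because of a vertex $u\in Y$ and a tight hole $C$. The hole $C$ survived all rounds, so $u$ was active in each of them. Consider the $\rho$ holes selected for $u$, followed by $C$. Each contains $u$ and a neighbour of $u$ in $F$, and none is parallel to an earlier one. This contradicts Lemma~\ref{lem:parallel}.

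\medskip\noindent\textbf{The algorithm:}
Compute an optimal solution $y$ of \eqref{eq:lp}. If $y(V(G))>k$, report that there is no LHD of size at most $k$. Otherwise let $Z=\{v:y(v)>\eps\}$ and $G'=G-Z$. Then $|Z|\le k/\eps$ and $y$ is admissible on $G'$. Let $\Phi$ be the least integer with $(1+\eps)^\Phi>k$. Perform the following \emph{phase} $\Phi$ times.
\begin{enumerate}
\item Let $Y=\mathsf{Cover}(G')$.
\item While $|Y|\ge M$, branch over the outputs $(D,Y')$ of $\mathsf{Compress}(G',Y)$, and replace $G'$ by $G'-D$ and $Y$ by $Y'$.
\item Add $Y$ to $Z$, replace $G'$ by $G'-Y$, and divide $y$ by $1+\eps$.
\end{enumerate}
At the end of each branch, output $(W,Z)$ with $W=V(G')\cup Z$.

Throughout step 2, the set $Y$ meets all tight holes of $G'$. So once $Y$ is deleted, every long hole has weight more than $1+\eps$, and $y$ remains admissible after the division. After the last phase $y(V(G'))<1$, so $G'=G[W]-Z$ has no long hole. Also $|Z|\le k/\eps+\Phi M$. As $\Phi=\OO(\eps^{-1}\log(2k))=2^{\OO(k)}$, this proves the first assertion.

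A vertex leaves $V(G')\cup Z$ only as a member of a set $D$. So the second assertion follows from the third property of $\mathsf{Compress}$, applied to $F\cap V(G')$ at each call.

\medskip\noindent\textbf{Running time analysis:}
Let $N=\rho kT$, so that $|Y|\le N$ at all times. Each call to $\mathsf{Compress}$ halves $|Y|$, so a phase makes at most $\log N$ calls along any branch. A call has $\rho$ rounds, and each round has at most $(T+1)^{s}$ branches, where $s\le1+2^{k+2}\ln N$. Both $\log N$ and $\log(T+1)$ are $\OO(k+\log c+\log\log n)$. Hence the logarithm of the number of leaves is at most
\[
\Phi\cdot\log N\cdot\rho\cdot(1+2^{k+2}\ln N)\cdot\log(T+1)\ \le\ \lambda\,(\log\log n)^3\ \le\ \lambda^2+(\log\log n)^6
\]
for some $\lambda=(c\,2^k)^{\OO(1)}$. Since $2^{(\log\log n)^6}=n^{o(1)}$, there are $2^{\lambda^2}n^{o(1)}$ leaves. The work along one branch takes time $(c\,2^k)^{\OO(1)}n^{\OO(1)}$, including the arithmetic on the rational numbers $y(v)$. This gives the stated bounds.
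\end{proof}

\section{Structural Parameterizations with Long Hole Deletion Set}\label{sec:apps}

Theorem~\ref{thm:main} reduces the oblivious version of a problem to the version with a given modulator. This works whenever solutions induce graphs of bounded clique number, and the feasibility and value of a solution do not depend on the rest of the graph. We give two applications, in which we may assume $k\ge1$.

\begin{theorem}\label{thm:mwis}
{\sc Weighted Independent Set by LHD} can be solved in time $2^{2^{\OO(k)}}n^{\OO(1)}$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} with $c=1$. For each pair $(W,Z)$ and each independent set $I_0\subseteq Z$, delete $Z$ and the neighbours of $I_0$ from $G[W]$. The remaining graph has no long hole, so Proposition~\ref{prop:mwis} gives a maximum weight independent set $I_1$ of it. Return the heaviest of the sets $I_0\cup I_1$. An optimal independent set $I$ lies in some $W$, and the choice $I_0=I\cap Z$ yields a set at least as heavy as $I$.
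\end{proof}

The same bound holds for weighted {\sc Vertex Cover}. By complementation, it holds for {\sc Maximum Weight Clique} parameterized by the distance to weakly chordal graphs or to comparability graphs.

\begin{theorem}\label{thm:cmso}
Let $\mathcal H$ be a hereditary class of graphs with no long holes and polynomially many minimal separators. For every fixed $t$ and CMSO property $\mathcal P$, {\sc $(t,\mathcal P)$-Induced Subgraph by distance to $\mathcal H$} can be solved in time $f(k)\,n^{\OO(1)}$.
\end{theorem}
\begin{proof}
The $p$-prism has $2p$ vertices and $2^p-2$ minimal separators, so it is not in $\mathcal H$ for some fixed $p\ge2$. Greedily find a maximal family of disjoint induced $p$-prisms in $G$. If it has more than $k$ members, report that there is no modulator of size at most $k$. Otherwise let $Z_0$ be their union, so that $|Z_0|\le2pk$.

Every modulator to $\mathcal H$ is an LHD, so we may apply Theorem~\ref{thm:main} with $c=t+1$. For each pair $(W,Z)$, put $Z'=Z\cup(Z_0\cap W)$. The graph $G[W]-Z'$ has no long hole and no induced $p$-prism. By Proposition~\ref{prop:prism}, we can therefore apply Proposition~\ref{prop:lmt} to $G[W]$ and $Z'$ with $d=p+2$. Return the best solution found, if there is any.

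A solution in $G[W]$ is a solution in $G$. Conversely, if $(F,U)$ is optimal in $G$, then $G[F]$ has treewidth at most $t$ and hence no clique on $t+2$ vertices. So $F\subseteq W$ for some pair.
\end{proof}

For weakly chordal graphs one can take $p=3$. Taking $t=1$ and letting $\mathcal P$ say $U=F$ gives {\sc Feedback Vertex Set}.

\subsection{Lower Bound for Finding the Modulator}

We show that Theorem~\ref{thm:main} cannot hold with the single container $W=V(G)$. The construction is a variant of the reduction of Heggernes et al.~\cite{HHJKV}, combined with Proposition~\ref{prop:klm}.

\begin{theorem}\label{thm:hard}
Unless $\mathsf{FPT}=\mathsf{W[1]}$, there is no computable function $g$ and FPT algorithm that, given a graph that becomes weakly chordal after deleting $k$ vertices, finds an LHD of size at most $g(k)$.
\end{theorem}
\begin{proof}
Let $S_1,\dots,S_m$ be nonempty subsets of a universe $U$. Replacing each element by three copies does not change the minimum size of a hitting set, so we may assume $|S_j|\ge3$. Start with $U$ as an independent set. For each $j$, order $S_j$ cyclically and add, for every two consecutive elements, a new vertex adjacent to both. Let $P_j$ be the set of these new vertices. Then $C_j=S_j\cup P_j$ is a long hole. Finally, add all edges between $P_i$ and $P_j$ for $i\ne j$, and call the graph $G$.

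Suppose that a long hole $K$ meets two different sets $P_j$. Then $K\setminus U$ induces a connected complete multipartite graph, so it is an arc with at most three vertices. The rest of $K$ contains an edge inside $U$, which is impossible. Hence each long hole lies in $U\cup P_j$ for some $j$, and so it equals $C_j$.

In the complement of $G$, the set $U$ is a clique and $V(G)\setminus U$ induces a disjoint union of cliques. A long hole there would have at most two vertices in $U$, and these would be consecutive. It would then contain an induced three-vertex path outside $U$, which is impossible.

So deleting a hitting set from $G$ leaves a weakly chordal graph. Conversely, an LHD meets every $C_j$. Replacing each of its vertices in $P_j$ by an element of $S_j$ gives a hitting set that is no larger. The theorem follows from Proposition~\ref{prop:klm}.
\end{proof}

\section{Conclusion}

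We have shown that the distance to graphs without long holes, and to weakly chordal graphs in particular, is a parameter that can be used even though no modulator of comparable size can be found.

The question of Fellows et al.~\cite{FJR} for all perfect graphs remains open. Our proof uses the absence of \emph{all} long holes of small weight, most importantly in Lemma~\ref{lem:cand}, where it lets two vertices determine a cut up to $3^k$ choices. In a perfect graph a cut can run through many independent paths, and we do not know a substitute for this lemma. It would also be good to extend Theorem~\ref{thm:cmso} to classes with few minimal separators that do contain long holes, such as circle graphs, and to decide whether the dependence on $k$ in Theorem~\ref{thm:mwis} can be made single exponential.

\end{document}
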